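\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\OM}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ls}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mean-field limit for point vortices in bounded domains]{Mean-field limit for two dimensional point vortices in bounded domains}
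\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large systems of point vortices are known to approximate the Euler equations in the plane and on the torus. We prove this mean-field limit in smooth bounded simply connected domains, although a vortex moves arbitrarily fast near the wall and the energy is unbounded below. The limit is any Yudovich solution, and its vorticity may reach the wall. The intensities are positive, and a constant background vorticity accounts for limits which change sign. We assume only weak convergence at the initial time, and we obtain a rate. One step of the proof involves a Liapounov function analogous to that used by Lacave for ideal flow around corners.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\OM\subset\R^2$ be a bounded, simply connected open set with $C^\infty$ boundary. The vorticity $\om$ and the velocity $u$ of an ideal incompressible fluid filling $\OM$ satisfy
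\begin{equation}\label{Euler}
\pd_t\om+u\cdot\na\om=0,\qquad u=K[\om]:=\int_\OM K(\cdot,y)\,\om(y)\dd y .
\end{equation}
Here $K=\na_x^\perp G$, and $G\le0$ is the Green's function of the Dirichlet Laplacian. By the theorem of Yudovich \cite{yudo}, each $\om_0\in L^\infty(\OM)$ generates a unique global solution with bounded vorticity.

The discrete counterpart of \eqref{Euler} describes $N$ point vortices with positions $x_i$ and intensities $a_i$:
\begin{equation}\label{PV}
\dot x_i=\sum_{j\ne i}a_jK(x_i,x_j)-\frac{a_i}{4\pi}\na^\perp\ln R(x_i)-b\,K[1](x_i).
\end{equation}
The function $R$ is the conformal radius of $\OM$, which is comparable to the distance to $\pd\OM$. The second term is the velocity that a vortex induces on itself through the wall. For $b=0$, \eqref{PV} is the classical Kirchhoff--Routh system \cite{lin}. For $b\neq0$, the vortices move in a fluid of constant vorticity $-b$. The total vorticity is thus
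\[
\om^N(t):=\sum_{i=1}^Na_i\de_{x_i(t)}-b\,\one_\OM .
\]
The mean-field problem asks whether the convergence of $\om^N(0)$ to $\om_0$ implies that of $\om^N(t)$ to $\om(t)$.

When there is no boundary, this question has a long history. Goodman, Hou and Lowengrub \cite{GHL} treated smooth solutions, with vortices starting from a grid. On the torus, Schochet \cite{schochet} obtained convergence of subsequences to weak solutions, by means of the symmetrized formulation which goes back to Delort \cite{delort}. Jabin and Wang \cite{JW} proved propagation of chaos towards regular solutions. In the plane, Serfaty \cite{serfaty} proved convergence for identical vortices, provided that the limit velocity is Lipschitz and that the initial modulated energy tends to zero. Rosenzweig \cite{rosen} extended her theorem to Yudovich solutions, and his result is the closest to ours.

Much less is known in the presence of a wall. One can regularize the kernel \cite{MP}. One can also weaken its singularity, as did Hauray \cite{hauray}, whose work includes the half-space. Ars\'enio, Dormy and Lacave \cite{ADL} replace the boundary of an obstacle by point vortices, but they do not discretize the vorticity of the fluid. For \eqref{PV} itself, with $b=0$ and $N$ fixed, Donati \cite{donati} proved global existence for almost every configuration. Donati, Godard-Cadillac and Iftimie \cite{DGI} excluded collisions of positive vortices with the boundary of a disk or a half-plane. To our knowledge, the limit $N\to\infty$ for vorticity which reaches the wall has remained open.

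\medskip

The obstruction can be read on the Hamiltonian
\begin{equation}\label{Ham}H=-\sum_{i\ne j}a_ia_jG(x_i,x_j)+\frac1{2\pi}\sum_ia_i^2\ln R(x_i)+2b\sum_ia_i\int_\OM G(x_i,y)\dd y .
\end{equation}
Even with positive intensities, $H$ is unbounded below. A single vortex can release an arbitrary amount of energy by approaching the wall, so the modulated energy no longer controls the distance to the limit. Moreover, a group of vortices of total intensity $m$ at distance $h$ from the wall runs along it at a speed of order $m/h$. Such a group does not follow the limit flow at all.

{\em We prove that the mean-field limit nevertheless holds, up to the boundary and for all times, whenever the intensities are positive. No condition is needed on the energy, on the distances between vortices, or on their distances to the wall.}

\medskip

For a finite measure $\nu$ on $\OM$, we use the bounded Lipschitz norm
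\[
\|\nu\|:=\sup\Bigl\{\int\phi\dd\nu\ :\ \|\phi\|_{L^\infty(\R^2)}\le1,\ \|\na\phi\|_{L^\infty(\R^2)}\le1\Bigr\}.
\]
On bounded sets of measures, it metrizes weak convergence in $\overline\OM$. Our main result is a stability estimate which is uniform in $N$.

\begin{theorem}\label{main}
For every $M\ge1$ there exists $C=C(\OM,M)$ with the following property. Let $|b|\le M$, and let $\om$ be the Yudovich solution of \eqref{Euler} with an initial datum such that $0\le\om_0+b\le M$. Let $N\ge1$ and $a_1,\dots,a_N>0$ with $\sum a_i\le M$. Then every solution of \eqref{PV} satisfies, on its whole interval of existence,
\begin{equation}\label{rate}
\|\om^N(t)-\om(t)\|\le C\,\|\om^N(0)-\om_0\|^{\frac18\exp(-Ct)} .
\end{equation}
This interval is $[0,\infty)$ for almost every initial configuration in $\OM^N$.
\end{theorem}

With $b=0$, this gives the convergence of the Kirchhoff--Routh system to any non-negative Yudovich solution. With $b\ge\|\om_0\|_{L^\infty}$, it reaches every Yudovich solution. In particular, we obtain propagation of chaos.

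\begin{theorem}\label{chaos}
Let $b$ and $\om_0$ be as in Theorem \ref{main}, with $0<m:=\int_\OM(\om_0+b)\le M$. Take $a_i=m/N$, and draw the points $x_i(0)$ independently with density $(\om_0+b)/m$. Then the solution of \eqref{PV} is almost surely global, and for all $T>0$
\[
\mathbb E\sup_{0\le t\le T}\|\om^N(t)-\om(t)\|\le C\,N^{-\frac1{32}\exp(-CT)} .
\]
\end{theorem}

Our choice of Liapounov function at the wall follows the work of Lacave \cite{lacave} on uniqueness in domains with corners, itself inspired by Marchioro \cite{marchioro}. His idea is to measure the distance to the boundary with the stream function of the unbounded velocity field. The singular transport term then cancels, and a sign condition on the vorticity makes this quantity a true Liapounov function. Its derivative exceeds it by at most one logarithm, which Gronwall's lemma can absorb. Away from the boundary, an estimate of Yudovich type finishes the proof.

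In \eqref{PV}, the field which blows up at the wall has stream function $\ln R$, up to a constant factor. So our Liapounov function is $R$. Unlike in \cite{lacave}, we cannot keep all the vorticity away from the boundary. Instead we control the sum of $a_iR(x_i)$ over those vortices which have been \emph{captured} by the wall, and we compare only the others with the Euler solution. The main new ingredient is a concave maximization problem which decides, at each time, which vortices are captured. Its optimality conditions bound the density of the remaining ones, and this bound replaces the energy.

\medskip

Six sections follow. Section \ref{sect:2} gathers the estimates on the Biot--Savart kernel, including the cancellation satisfied by $R$, and proves almost sure global existence. In Section \ref{sect:3} we introduce the functional and carry out the Liapounov estimate. Section \ref{sect:4} deals with the vortices which are not captured, and the two theorems are proved in Section \ref{sect:5}. The proofs of three lemmas are postponed to Section \ref{sect:6}. The last section discusses the assumptions.

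We write $d(x):=\operatorname{dist}(x,\pd\OM)$. The notation $X\ls Y$ means $X\le CY$ with $C$ depending only on $\OM$ and $M$, and $X\approx Y$ means $X\ls Y\ls X$. Matrices carry the operator norm.

\section{Biot--Savart kernel and existence}\label{sect:2}

\subsection{Conformal mapping}

Let $\Tc$ be a biholomorphism from $\OM$ to the unit disk. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{pomm}, it extends to a smooth diffeomorphism between the closures. The conformal radius
\[
R(x):=\frac{1-|\Tc(x)|^2}{|\Tc'(x)|}
\]
is therefore smooth on $\overline\OM$, with $R=0$ and $|\na R|=2$ on $\pd\OM$. The theorems of Schwarz and Koebe give $d\le R\le4d$.

Writing $X=\Tc(x)$ and $Y=\Tc(y)$, we have
\begin{equation}\label{green}
\begin{gathered}
G(x,y)=\frac1{2\pi}\ln\frac{|X-Y|}{|1-\overline YX|},\\
|1-\overline YX|^2=|X-Y|^2+(1-|X|^2)(1-|Y|^2).
\end{gathered}
\end{equation}

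\subsection{Estimates of the kernel}

Let $K_0(z):=z^\perp/(2\pi|z|^2)$ be the kernel of the full plane, with $K_0(0):=0$. The function $G(x,y)-\frac1{2\pi}\ln|x-y|$ is symmetric and harmonic in each variable. On the diagonal it equals $-\frac1{2\pi}\ln R(x)$. Hence the convention
\[
K(x,x):=-\frac1{4\pi}\na^\perp\ln R(x)
\]
makes $K(x,y)-K_0(x-y)$ smooth on $\OM\times\OM$. From now on we put
\[
\mu:=\sum_ia_i\de_{x_i},\qquad\rho:=\om+b,\qquad\nu:=\mu-\rho=\om^N-\om,\qquad V:=-bK[1].
\]
Then \eqref{PV} and \eqref{Euler} become
\begin{equation}\label{system}
\dot x_i=(K[\mu]+V)(x_i),\qquad\pd_t\rho+u\cdot\na\rho=0,\qquad u=K[\rho]+V .
\end{equation}
The field $V$ is smooth on $\overline\OM$ and tangent to the boundary, so $|V\cdot\na R|\ls R$.

\begin{lemma}\label{kernel}
For $j=0,1,2$ and $x\ne y$,
\[
|\na_y^jK(x,y)|\ls\frac1{|x-y|^{1+j}},\qquad|K(x,y)|\ls\frac{d(y)}{|x-y|^2}.
\]
Moreover, $|\na_y^j(K(x,y)-K_0(x-y))|\ls d(x)^{-1-j}$ whenever $|x-y|\le d(x)/4$.
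\end{lemma}

\begin{proof}
Up to a complex conjugation and a constant factor, $K(x,y)$ equals
\[
\Tc'(x)\Bigl(\frac1{X-Y}+\frac{\overline Y}{1-\overline YX}\Bigr)=\Tc'(x)\frac{1-|Y|^2}{(X-Y)(1-\overline YX)} .
\]
The first two bounds follow, because $|1-\overline YX|\ge|X-Y|\approx|x-y|$. The function $y\mapsto K(x,y)-K_0(x-y)$ is harmonic, and it is $O(1/d(x))$ on the circle $|y-x|=d(x)/2$. Interior estimates give the last bound.
\end{proof}

The next lemma contains the cancellation on which the Liapounov method rests. It uses \eqref{green} in the same way as \cite[Lemma 3.1]{lacave}. Bounds on symmetrized kernels up to the boundary also appear in \cite{LLX,ILLS}.

\begin{lemma}\label{cancel}
Let $k(x,y):=\na R(x)\cdot K(x,y)$. Then
\[
k(x,x)=0,\qquad|k(x,y)+k(y,x)|\ls1,\qquad|k(x,y)|\ls\frac1{|x-y|},
\]
and
\[
|k(x,y)|\ls\frac{d(x)}{(|x-y|+d(x))^2}\qquad\text{if }|x-y|\ge d(x)/2 .
\]
\end{lemma}

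\begin{proof}
The first identity is $\na R\cdot\na^\perp R=0$. For $x\ne y$, \eqref{green} gives $G=-\frac1{4\pi}\ln(1+Z)$, where
\[
Z=\frac{R(x)R(y)\,q(x,y)}{|x-y|^2},\qquad q(x,y)=\frac{|\Tc'(x)||\Tc'(y)||x-y|^2}{|X-Y|^2}.
\]
We have $q\approx1$, and $|\na_xq|\ls1$ by Taylor's formula. In $\na_x^\perp\ln Z$, the term $\na^\perp R(x)/R(x)$ is orthogonal to $\na R(x)$. Hence
\[
k(x,y)=\frac Z{1+Z}\,\na R(x)\cdot\Bigl(K_0(x-y)-\frac1{4\pi}\na_x^\perp\ln q(x,y)\Bigr).
\]
Since $Z$ is symmetric, $K_0$ is odd and $\na R$ is Lipschitz, the sum $k(x,y)+k(y,x)$ is bounded. We also get $|k|\ls\min(1,Z)/|x-y|$. If $|x-y|\ge d(x)/2$, then $d(y)\le3|x-y|$, so $Z\ls d(x)/|x-y|$. This gives the last estimate.
\end{proof}

\subsection{Existence and properties of the solutions}

We use the following classical facts on Yudovich solutions \cite{yudo,MP}. The velocity $u$ is continuous on $\R^+\times\overline\OM$, tangent to the boundary, and
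\begin{equation}\label{loglip}
|u|\ls1,\qquad|u(t,x)-u(t,y)|\ls|x-y|\Bigl(1+\ln_+\frac1{|x-y|}\Bigr).
\end{equation}
The density $\rho$ is transported by the measure-preserving flow of $u$. In particular $0\le\rho\le M$, and $\nu(\OM)$ does not depend on time.

For $b=0$, the next statement is due to Donati \cite{donati}. With positive intensities it has a short proof, which allows $b\ne0$.

\begin{proposition}\label{global}
If all the $a_i$ are positive, the solution of \eqref{PV} is global for almost every initial configuration.
\end{proposition}

\begin{proof}
Let $\tau({\bf x})$ be the lifespan of the solution starting from ${\bf x}\in\OM^N$. As $k(x,x)=0$, we have
\[
\sum_i\Bigl|\frac{\rm d}{{\rm d}t}\ln R(x_i)\Bigr|\le W({\bf x}(t)),\qquad W({\bf x}):=CN+\sum_{i\ne j}a_j\frac{|k(x_i,x_j)|}{R(x_i)} .
\]
Lemma \ref{cancel} gives $\int_\OM|k(x,y)|R(x)^{-1}\dd y\ls1+|\ln d(x)|$, so $W\in L^1(\OM^N)$. The flow of \eqref{PV} is injective and preserves the Lebesgue measure. Therefore
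\[
\int_{\OM^N}\int_0^{\min(T,\tau({\bf x}))}W({\bf x}(t))\dd t\dd{\bf x}\le T\|W\|_{L^1}.
\]
For almost every ${\bf x}$, the vortices thus stay in a compact subset of $\OM$ on $[0,\min(T,\tau))$. The Hamiltonian \eqref{Ham} is conserved and $G\le0$, so each $G(x_i,x_j)$ remains bounded. This excludes collisions, and $\tau>T$.
\end{proof}

\section{Liapounov method}\label{sect:3}

In this section and the next one, the time is fixed. We use a parameter $\de\in(0,\de_0]$ such that $|\nu(\OM)|\le\de$, and we set
\[
L:=2\ln(1/\de).
\]
The number $\de_0\le1/{\rm e}$ is chosen so that $|\na R|\ge1$ on $\{d\le\de_0\}$. Implicit constants never depend on $\de$ or on $N$. We note that
\begin{equation}\label{log}
s\Bigl(1+\ln_+\frac1s\Bigr)\ls L(s+\de)\qquad\text{for all }s>0 .
\end{equation}

\subsection{The functional}

Let $A\ge1$ be a constant depending only on $\OM$, to be fixed in the proof of Lemma \ref{maximizer}. Our test functions belong to the convex set
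\[
\Ac:=\bigl\{\f\in C^{1,1}_{\rm loc}(\OM)\ :\ |\f|\le3R,\quad|\na^2\f|\le A/R\ \text{ a.e.}\bigr\}.
\]
Taylor's formula on the ball of center $x$ and radius $d(x)/(2\sqrt A)$ shows that
\begin{equation}\label{grad}
|\na\f|\le61\sqrt A\qquad\text{for all }\f\in\Ac .
\end{equation}

The vortices will see a rounded version of $\min(\f,R)$. To define it, let
\[
p(\theta):=\begin{cases}1&\text{if }\theta\le1,\\ {\rm e}^{-L(\theta-1)}&\text{if }1\le\theta\le2,\\(3-\theta)\de^2&\text{if }2\le\theta\le3,\\0&\text{if }\theta\ge3,\end{cases}
\qquad\quad
\begin{aligned}
F(\theta)&:=\int_0^\theta p(s)\dd s,\\
w(\theta)&:=F(\theta)-\theta p(\theta),\\
\hat p(\theta)&:=p(\min(\theta,2))\,\one_{\theta<3}.
\end{aligned}
\]
The function $p$ is continuous because ${\rm e}^{-L}=\de^2$. Both $p$ and $\hat p$ are non-increasing. We have $w=0$ on $(-\infty,1]$ and $w'=-\theta p'$. It follows that
\begin{equation}\label{pw}
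p\le\hat p\le1,\qquad|p'|\le L\hat p,\qquad0\le w'\le3|p'|,\qquad1-p\le w\le3 .
\end{equation}
For $\f\in\Ac$ we put
\[
\tilde\f:=R\,F\Bigl(\frac{\f+\de}R\Bigr),\qquad\Ec(\f):=\int_\OM\Bigl(R|\na\f|^2+\frac{\f^2}R\Bigr)\dd x,
\]
and we define
\begin{equation}\label{Phi}
J(\f):=\int\tilde\f\dd\mu-\int\f\rho\dd x-\Ec(\f),\qquad\Phi:=\max_{\f\in\Ac}J(\f),\qquad\Psi:=\Phi+\de .
\end{equation}
The maximum is attained. Indeed, $\Ac$ is compact in $C^1_{\rm loc}(\OM)$, and $J$ is continuous on it by \eqref{grad} and dominated convergence.

As $F(\theta)\le\theta$, we have $\tilde\f\le\f+\de$. Together with \eqref{grad} and $J(0)\ge0$, this gives
\begin{equation}\label{upper}
\de\le\Psi\ls\de+\|\nu\| .
\end{equation}
If $|f|\le R$, then $\tilde f\ge RF(f/R)=f$. We obtain an inequality which will be used repeatedly:
\begin{equation}\label{dual}
\int f\dd\nu\le\Phi+\Ec(f)\qquad\text{whenever }|f|\le R\text{ and }|\na^2f|\le1/R .
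\end{equation}
In particular, $\Psi$ controls the distance to the limit and the mass near the wall.

\begin{lemma}\label{coercive}
We have $\|\nu\|\ls\Psi^{1/4}$ and $\mu(\{R\le\sqrt\Psi\})\ls\sqrt{L\Psi}$.
\end{lemma}

The proof is given in Section \ref{sect:6}.

\begin{remark}
Without the constraints, and with $\f$ in place of $\tilde\f$, the quantity $\Phi$ would be the square of a weighted $H^{-1}$ norm, which is infinite for Dirac masses. The bound on $\na^2\f$ makes it finite and permits the symmetrization of \cite{delort,schochet}. Passing to $\tilde\f$ allows a vortex to be sent to the boundary at a price of order $R$, as in the transport distance of Figalli and Gigli \cite{FG}. The profile $p$ falls to $\de^2$ over an interval of length one, at the cost of a single factor $L$ in \eqref{pw}.
\end{remark}

\subsection{Captured vortices and free vortices}

From now on $\f$ is a maximizer in \eqref{Phi}. We set $\theta(x):=(\f(x)+\de)/R(x)$, and we write $p(x)$, $\hat p(x)$, $w(x)$ for the values of $p$, $\hat p$, $w$ at $\theta(x)$. Then
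\begin{equation}\label{split}
\tilde\f=p\,(\f+\de)+wR,\qquad\na\tilde\f=p\,\na\f+w\,\na R .
\end{equation}
We define the captured region and the free part of $\mu$ by
\[
\Bc:=\{\theta>1\},\qquad\lambda:=\hat p\,\mu .
\]
Outside $\Bc$ we have $p=\hat p=1$ and $w=0$. Since $\theta\ge-3+\de/R$, we also have
\begin{equation}\label{floor}
\hat p(x)>0\quad\Longrightarrow\quad R(x)>\de/6 .
\end{equation}

\begin{lemma}\label{maximizer}
The following properties hold.
\begin{enumerate}
\item With $I:=\int\f\,p\dd\mu-\int\f\rho\dd x$, we have $I\le2\Phi$ and $\Ec(\f)+\int wR\dd\mu\le\Phi$.
\item For all $z\in\OM$, $\lambda\bigl(B(z,d(z)/2)\bigr)\ls d(z)^2$.
\item If $\theta(y)\le\theta(x)$, then
\[
|p(x)-p(y)|+|w(x)-w(y)|\ls\one_\Bc(x)\,\hat p(y)\,\min\Bigl(1,\frac{L|x-y|}{d(x)}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $s\f\in\Ac$ for $0\le s\le1$, the derivative of $J(s\f)$ at $s=1$ is non-negative. This reads $I\ge2\Ec(\f)$. By \eqref{split},
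\[
\Phi=I-\Ec(\f)+\de\int p\dd\mu+\int wR\dd\mu .
\]
Both inequalities follow, because $\mu\ge0$.

(2) Let $\kappa(x):=(1+|x-z|^2/d(z)^2)^{-2}$. Since $d(x)\le d(z)+|x-z|$, we have
\[
|\na\kappa|\ls\kappa/R,\qquad|\na^2\kappa|\ls\kappa/R^2,\qquad\int_\OM\kappa R\dd x\ls d(z)^3,
\]
with absolute constants. Put $\sigma:=3R-\f\in[0,6R]$ and $\f_h:=\f+h\kappa\sigma$ for $0\le h\le1$. At each point, $\f_h$ is a convex combination of $\f$ and $3R$, so $|\f_h|\le3R$. Moreover,
\[
\na^2\f_h=(1-h\kappa)\na^2\f+h\bigl(3\kappa\na^2R+\na\kappa\otimes\na\sigma+\na\sigma\otimes\na\kappa+\sigma\na^2\kappa\bigr).
\]
By \eqref{grad}, the last bracket is bounded by $C_0\sqrt A\,\kappa/R$, where $C_0\ge1$ depends on $\OM$ but not on $A$. We fix $A:=C_0^2$. Then $\f_h\in\Ac$, so the derivative of $J(\f_h)$ at $h=0$ is non-positive:
\[
\int p\,\kappa\sigma\dd\mu\le\int\kappa\sigma\rho\dd x+2\int\Bigl(R\na\f\cdot\na(\kappa\sigma)+\frac{\f\kappa\sigma}R\Bigr)\dd x\ls\int\kappa R\dd x\ls d(z)^3 .
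\]
On $B(z,d(z)/2)\cap\{\theta\le2\}$ we have $\hat p=p$, $\kappa\ge1/2$ and $\sigma\ge R\ge d(z)/2$. This set therefore has $\lambda$-measure $O(d(z)^2)$. On the rest of the ball, \eqref{floor} gives $\hat p\le\de^2\one_{R>\de/6}\ls d(z)^2$, and we use $\mu(\OM)\le M$.

(3) By \eqref{pw} and the monotonicity of $\hat p$, the left-hand side is at most
\[
4\,\one_\Bc(x)\,\hat p(y)\min\bigl(1,L(\theta(x)-\theta(y))\bigr).
\]
We may assume that $|x-y|<d(x)/2$ and $\hat p(y)>0$. By \eqref{floor}, we then have $\de\ls R\approx d(x)$ on the segment $[x,y]$. Hence $|\na\theta|\ls1/d(x)$ on this segment, which ends the proof.
\end{proof}

The next lemma provides the length below which the free vortices may form clusters. It is proved in Section \ref{sect:6}.

\begin{lemma}\label{scale}
There is a $\frac18$-Lipschitz function $\ell$ on $\OM$ such that
\begin{enumerate}
\item $\min(\de,d/8)\le\ell\le d/8$;
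\item $|\na\f|\ls\ell/d$ on $\OM$, and $d\ls\ell$ on $\Bc$;
\item $\lambda(B(x,\ell(x)))\ls\ell(x)^2$ for all $x\in\OM$;
\item $\int_\OM\ell^2/d\dd x\ls\Psi$.
\end{enumerate}
\end{lemma}

Thanks to (3), we can often replace $\lambda$ by the Lebesgue measure. Let $g_1,g_2\ge0$ be such that $g_1(x)\ls g_2(x')$ whenever $x\in\supp\lambda$ and $|x-x'|\le\ell(x)/2$. Then
\begin{equation}\label{average}
\int g_1\dd\lambda\ls\int_\OM g_2\dd x .
\end{equation}
To see this, bound $g_1(x)$ by the mean of $g_2$ over $B(x,\ell(x)/2)$. For $x'$ in this ball, we have $\ell(x')\approx\ell(x)$ and $x\in B(x',\ell(x'))$. Fubini's theorem and (3) give \eqref{average}.

\begin{corollary}\label{budget}
We have
\[
\int\frac{\ell^2}d\dd\lambda\ls\Psi,\qquad\int_\Bc R\dd\mu\ls\Psi,\qquad\mu(\Bc)^2\ls L\Psi .
\]
\end{corollary}

\begin{proof}
The first bound follows from \eqref{average} and Lemma \ref{scale}(4). On $\Bc$ we have $R\le pR+wR\ls\hat p\,\ell^2/d+wR$, so the second bound follows from the first one and Lemma \ref{maximizer}(1). Finally,
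\[
\mu(\Bc)\le\mu(\{R\le\sqrt\Psi\})+\Psi^{-1/2}\int_\Bc R\dd\mu\ls\sqrt{L\Psi}
\]
by Lemma \ref{coercive}.
\end{proof}

\subsection{Estimate of the Liapounov term}

Let us freeze $\f$ and differentiate $J(\f)$ in time. By \eqref{system}, the velocity of the vortices is $K[\mu]+V=K[\nu]+u$. With \eqref{split}, we find
\begin{equation}\label{derivative}
\pd_tJ(\f)=D_1+D_2+D_3,
\end{equation}
where
\begin{align*}
D_1&:=\iint w(x)\,k(x,y)\dd\mu(x)\dd\mu(y)+\int w\,V\cdot\na R\dd\mu,\\
D_2&:=\iint p(x)\,\na\f(x)\cdot K(x,y)\dd\mu(x)\dd\nu(y),\\
D_3&:=\int p\,u\cdot\na\f\dd\mu-\int\rho\,u\cdot\na\f\dd x .
\end{align*}
The term $D_1$ is the variation of the Liapounov function $R$ along the captured vortices. We can estimate it although we have no bound on their speeds.

\begin{proposition}\label{wall}
We have $|D_1|\ls L\Psi$.
\end{proposition}

\begin{proof}
The integral containing $V$ is bounded by $C\int wR\dd\mu\ls\Psi$. Writing $w(x)=\min(w(x),w(y))+(w(x)-w(y))_+$, we put the double integral in the form
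\begin{multline*}
\frac12\iint\min(w(x),w(y))\bigl(k(x,y)+k(y,x)\bigr)\dd\mu(x)\dd\mu(y)\\
+\iint(w(x)-w(y))_+\,k(x,y)\dd\mu(x)\dd\mu(y).
\end{multline*}
By Lemma \ref{cancel} and Corollary \ref{budget}, the first term is bounded by $C\mu(\Bc)^2\ls L\Psi$.

In the second term, only pairs with $\theta(y)<\theta(x)$ contribute. By Lemma \ref{maximizer}(3) and Lemma \ref{cancel}, it is bounded by a constant times
\[
\int_\Bc\Bigl(\frac L{d(x)}\,\lambda\bigl(B(x,d(x)/2)\bigr)+\int\frac{d(x)}{(|x-y|+d(x))^2}\dd\lambda(y)\Bigr)\dd\mu(x).
\]
The first part of the integrand is $O(Ld(x))$ by Lemma \ref{maximizer}(2). For the second part we can apply \eqref{average}, because $\ell(y)\le(|x-y|+d(x))/8$. Using \eqref{log}, we bound it by
\[
C\int_\OM\frac{d(x)}{(|x-y|+d(x))^2}\dd y\ls L(d(x)+\de).
\]
We conclude with $\int_\Bc(d+\de)\dd\mu\ls\Psi$.
\end{proof}

\section{Vortices in the bulk}\label{sect:4}

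\subsection{Interaction between the vortices}

\begin{proposition}\label{bulk}
We have $|D_2|\ls L\Psi$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ on $B(0,1/4)$ and supported in $B(0,1/2)$. We split $K=K_1+K_2$, where
\[
K_1(x,y):=\chi\Bigl(\frac{x-y}{\ell(x)}\Bigr)K_0(x-y).
\]

{\it a) Short range.} As $\rho$ is bounded, $|\int K_1(x,y)\rho(y)\dd y|\ls\ell(x)$. By Lemma \ref{scale}(2), the corresponding part of $D_2$ is at most $C\int\ell^2/d\dd\lambda\ls\Psi$.

After symmetrization, the part of $D_2$ where $K_1$ is integrated against $\mu\otimes\mu$ equals $\frac12\iint Q\dd\mu\dd\mu$, with
\[
Q(x,y):=K_0(x-y)\cdot\bigl(p(x)\chi_1\na\f(x)-p(y)\chi_2\na\f(y)\bigr),
\]
where $\chi_1:=\chi((x-y)/\ell(x))$ and $\chi_2:=\chi((x-y)/\ell(y))$. If $Q(x,y)\ne0$, then $|x-y|<\ell(x)\approx\ell(y)$ and $|\chi_1-\chi_2|\ls|x-y|/\ell(x)$. The bounds $|\na^2\f|\ls1/d$ and $|\na\f|\ls\ell/d$ then give
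\[
|\chi_1\na\f(x)-\chi_2\na\f(y)|\ls\frac{|x-y|}{d(x)} .
\]
Since $Q$ is symmetric, it suffices to integrate over $\{\theta(y)\le\theta(x)\}$. On this set, Lemma \ref{maximizer}(3) yields
\[
|Q(x,y)|\ls\frac{p(x)+L\one_\Bc(x)\hat p(y)}{d(x)}\ls\frac{p(x)+L\one_\Bc(x)}{d(x)}\,\hat p(y).
\]
For the last step, note that $p(x)\le\hat p(y)$, and that $\hat p(y)=1$ if $x\notin\Bc$. We integrate in $y$ over $B(x,\ell(x))$. Lemma \ref{scale}(3) and Corollary \ref{budget} give
\[
\iint|Q|\dd\mu\dd\mu\ls\int\frac{\ell^2}d\dd\lambda+L\int_\Bc R\dd\mu\ls L\Psi .
\]

\medskip

{\it b) Long range.} What remains is $\int f\dd\nu$, where
\[
f(y):=\int p(x)\,\na\f(x)\cdot K_2(x,y)\dd\mu(x).
\]
We will apply \eqref{dual} to a multiple of $f$. Let $r(x,y):=|x-y|+\ell(x)$. The kernel $K_2$ is smooth in $y$, and Lemma \ref{kernel} shows that
\[
|\na_y^jK_2(x,y)|\ls r^{-1-j}\quad(j=0,1,2),\qquad|K_2(x,y)|\ls d(y)\,r^{-2}.
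\]
Using $|\na\f|\ls\ell/d$ and $\ell(x)\le r$, we get $|f|/R+|\na f|\ls S_1$ and $|\na^2f|\ls S_0$, where
\[
S_n(y):=\int\frac{\ell(x)^n}{d(x)\,r(x,y)^2}\dd\lambda(x),\qquad n=0,1,2 .
\]
By \eqref{floor}, we have $d>\de/24$ and $\ell\gtrsim\de$ on the support of $\lambda$. So \eqref{average} gives
\[
S_1(y)\ls\int_\OM\frac{{\rm d}x}{(|x-y|+\de)^2}\ls L,\qquad S_0(y)\ls\int_{\{d\ge\de/30\}}\frac{{\rm d}x}{d(x)(|x-y|+\de)^2}.
\]
In the last integral, the ball $B(y,d(y)/2)$ contributes $O(L/d(y))$. Since $\pd\OM$ is smooth, the set $B(y,s)\cap\{d\le s'\}$ has area $O(ss')$ for all $s,s'>0$. Summing over dyadic values of $s'$, we obtain
\[
\int_{B(y,s)\cap\{d\ge\de/30\}}\frac{{\rm d}x}{d(x)}\ls Ls .
\]
The annulus $2^{j-1}d(y)\le|x-y|<2^jd(y)$ therefore contributes $O(2^{-j}L/d(y))$, for each $j\ge0$. Hence $S_0\ls L/R$, and there is $C_1=C_1(\OM,M)$ such that
\[
|f|\le C_1LR,\qquad|\na^2f|\le C_1L/R .
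\]
The Cauchy--Schwarz inequality gives $S_1^2\le S_0S_2$. With Fubini's theorem, we deduce that
\[
\Ec(f)\ls\int_\OM RS_1^2\dd y\ls L\int_\OM S_2\dd y\ls L^2\int\frac{\ell^2}d\dd\lambda\ls L^2\Psi .
\]
Applying \eqref{dual} to $\pm f/(C_1L)$, we arrive at $|\int f\dd\nu|\ls L\Psi$.
\end{proof}

\subsection{Transport by the limit velocity}

To bound $D_3$, we would like to compare $\f$ with its composition by the flow of $u$. This flow is too rough to preserve $\Ac$, so we first smooth $u$ at the scale $\ell$. The following lemma is proved in Section \ref{sect:6}.

\begin{lemma}\label{field}
There is a smooth bounded vector field $U$ on $\OM$ such that
\[
|U-u|\ls L(\ell+\de),\qquad|\na U|\ls L,\qquad|\na^2U|\ls L/\ell,\qquad|U\cdot\na R|\ls LR .
\]
\end{lemma}

\begin{proposition}\label{transport}
We have $D_3\ls L\Psi$.
\end{proposition}

\begin{proof}
By Lemma \ref{scale} and Corollary \ref{budget}, replacing $u$ by $U$ in $D_3$ produces an error of at most
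\[
CL\int(\ell+\de)|\na\f|\,({\rm d}\lambda+{\rm d}x)\ls L\de+L\int\frac{\ell^2}d\,({\rm d}\lambda+{\rm d}x)\ls L\Psi .
\]

Let $X_h$ be the flow of $U$. As $|U\cdot\na R|\ls LR$, no trajectory reaches the boundary, and $X_h$ is a diffeomorphism of $\OM$. For small $h>0$ we have, uniformly in $\OM$,
\[
R\circ X_h=(1+O(Lh))R,\qquad\na X_h={\rm Id}+O(Lh).
\]
If also $h\|U\|_{L^\infty}\le\de$, then $\ell(X_s(x))\approx\ell(x)$ for $0\le s\le h$. Indeed, when $d(x)\le8\de$ we have $\ell\approx R$ at both points. Otherwise $\ell(x)\ge\de\ge|X_s(x)-x|$, and $\ell$ is $\frac18$-Lipschitz. It follows that $|\na^2X_h|\ls Lh/\ell$ and $|\na\f|\circ X_h\ls\ell/R$. By the chain rule and a change of variables,
\begin{gather*}
|\f\circ X_h|\le(1+C_2Lh)\,3R,\qquad|\na^2(\f\circ X_h)|\le(1+C_2Lh)\,A/R,\\
\Ec(\f\circ X_h)\le(1+C_2Lh)\,\Ec(\f),
\end{gather*}
for some $C_2=C_2(\OM,M)$.

Consequently $\f_h:=(1-C_2Lh)\,\f\circ X_h$ belongs to $\Ac$. The inequality $J(\f_h)\le J(\f)$ gives
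\[
\int(\tilde\f_h-\tilde\f)\dd\mu-\int(\f_h-\f)\rho\dd x\le C_2Lh\,\Ec(\f).
\]
We divide by $h$ and let $h\to0$. By Lemma \ref{maximizer}(1),
\[
\int p\,U\cdot\na\f\dd\mu-\int\rho\,U\cdot\na\f\dd x\le C_2L\bigl(I+\Ec(\f)\bigr)\le3C_2L\Phi .\qedhere
\]
\end{proof}

\section{Convergence to the Euler solution}\label{sect:5}

\subsection{Proof of Theorem \ref{main}}

The assertion on global existence is Proposition \ref{global}. Let $[0,\tau)$ be the interval of existence of a solution of \eqref{PV}. We claim that there are $t_0>0$ and $C_3\ge1$, depending only on $\OM$ and $M$, such that
\begin{equation}\label{step}
\|\nu(t)\|\le C_3\|\nu(s)\|^{1/8}\qquad\text{if }0\le s\le t<\tau\text{ and }t-s\le t_0 .
\end{equation}

We take $\de:=\|\nu(s)\|$, which is positive because $\mu$ is atomic. As $\|\nu(t)\|\le M(1+|\OM|)$, we may assume that $\de\le\de_0$. The total masses are conserved, so $|\nu(t)(\OM)|\le\de$ at all times. Sections \ref{sect:3} and \ref{sect:4} thus apply at each time with this value of $\de$.

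We now write $J(t,\f)$ and $\Phi(t)$. For each $\f\in\Ac$, the function $t\mapsto J(t,\f)$ is of class $C^1$. On a compact subinterval of $[0,\tau)$ the vortices have bounded speeds, so these functions are Lipschitz uniformly in $\f$. Hence $\Phi$ is locally Lipschitz.

Let $t$ be a point of differentiability of $\Phi$, and let $\f$ be a maximizer at time $t$. The function $\Phi-J(\cdot,\f)$ is non-negative and vanishes at $t$, so $\Phi'(t)=\pd_tJ(t,\f)$. By \eqref{derivative} and Propositions \ref{wall}, \ref{bulk} and \ref{transport},
\[
\Psi'(t)\le C_4L\,\Psi(t)\qquad\text{for a.e. }t .
\]
We choose $t_0:=1/(4C_4)$. Gronwall's lemma and \eqref{upper} give
\[
\Psi(t)\le\Psi(s)\,\de^{-2C_4(t-s)}\ls\de^{1/2},
\]
and \eqref{step} follows from Lemma \ref{coercive}.

Iterating \eqref{step} $n=\lceil t/t_0\rceil$ times, we obtain
\[
\|\nu(t)\|\le C_3^{8/7}\,\|\nu(0)\|^{8^{-n}} .
\]
Since $8^{-n}\ge\frac18\,8^{-t/t_0}$, this proves \eqref{rate} when $\|\nu(0)\|\le1$. Otherwise \eqref{rate} follows from $\|\nu(t)\|\ls1$. \qed

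\subsection{Proof of Theorem \ref{chaos}}

The law of the initial configuration is absolutely continuous, so the solution is almost surely global. We cover $\OM$ by $O(r^{-2})$ disjoint squares $Q$ of side $r\le1$. The number of vortices in each square is binomial, and the Cauchy--Schwarz inequality gives
\[
\mathbb E\|\nu(0)\|\ls r+\sum_Q\mathbb E|\nu(0)(Q)|\ls r+\frac1{r\sqrt N}.
\]
We take $r=N^{-1/4}$, and we conclude by \eqref{rate} and Jensen's inequality. \qed

\section{Technical results}\label{sect:6}

In this section, $c>0$ denotes small constants depending only on $\OM$.

\subsection{Proof of Lemma \ref{coercive}}

We may assume that $\Psi\le1$. Let $\zeta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<r\le1$ we put $\zeta_r:=\zeta(R/r)$.

If $0<s\le cr$, then \eqref{dual} applies to $f=-s\zeta_r$, and $\Ec(f)\ls s^2(1+\ln(1/r))$. Therefore
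\begin{equation}\label{layer}
\begin{split}
\int(1-\zeta_r)\dd\mu&=\nu(\OM)+\int(1-\zeta_r)\rho\dd x-\int\zeta_r\dd\nu\\
&\ls\de+r+\frac\Psi s+s\Bigl(1+\ln\frac1r\Bigr).
\end{split}
\end{equation}
We take $r=\sqrt\Psi\ge\sqrt\de$ and $s=c\sqrt{\Psi/L}$. This proves the second assertion.

For the first one, we take $r=\Psi^{1/4}$. With $s=cr^2$, \eqref{layer} gives $\int(1-\zeta_r)\dd\mu\ls r$. Let $\phi$ be a test function in the definition of $\|\nu\|$, let $\phi_r$ be its mollification at scale $r$, and put $g:=\zeta_r\phi_r$. Then
\[
|g|\le R/r,\qquad|\na g|\ls1/r,\qquad|\na^2g|\ls1/r^2 .
\]
So \eqref{dual} applies to $f=cr^3g$, with $\Ec(f)\ls r^4$. We deduce that $\int g\dd\nu\ls r$. As $|\phi-g|\le r+(1-\zeta_r)$, it follows that $\int\phi\dd\nu\ls r$. \qed

\subsection{Proof of Lemma \ref{scale}}

Let $\Lambda$ be a large constant. We say that a ball $B(z,r)$ is \emph{heavy} if $r\le d(z)/8$ and $\mu(B(z,r))\ge\Lambda r^2$. We define
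\begin{gather*}
\ell_1:=c\,(R|\na\f|+|\f|),\qquad\ell_2(x):=\sup_{B(z,r)\text{ heavy}}\Bigl(r-\frac{|x-z|}8\Bigr)_+,\\
\ell:=\min\bigl(d/8,\ \max(\de,\ell_1,\ell_2)\bigr).
\end{gather*}
The function $R|\na\f|+|\f|$ has a bounded gradient and vanishes on $\pd\OM$. For $c$ small, $\ell_1$ is thus $\frac18$-Lipschitz and $\ell_1\le d/8$. Hence $\ell$ is $\frac18$-Lipschitz, satisfies (1), and $\ell\ge\ell_1$. On $\Bc$ we have $d\le R<\f+\de\ls\max(\de,\ell_1)$. This proves (2).

If $\ell(x)=d(x)/8$, then (3) follows from Lemma \ref{maximizer}(2). Otherwise $\ell(x)\ge\ell_2(x)$, so $B(x,r)$ is not heavy for $\ell(x)<r\le d(x)/8$. Letting $r$ decrease to $\ell(x)$, we obtain (3).

We turn to (4). The contributions of $\de$ and $\ell_1$ are bounded by
\[
\int_\OM\frac{\min(d,\de)^2}d\dd x\le\de|\OM|,\qquad\int_\OM\frac{\ell_1^2}d\dd x\ls\Ec(\f)\le\Phi .
\]
For $\ell_2$ we use Vitali's covering lemma. It provides heavy balls $B(z_n,r_n)$ whose doubles are disjoint, and such that the double of any heavy ball $B(z,r)$ meets some $B(z_n,2r_n)$ with $r_n\ge r/2$. Then $\ell_2\le\sup_n2r_n\one_{B(z_n,22r_n)}$, and
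\[
\int_\OM\frac{\min(d,\ell_2)^2}d\dd x\le\sum_n\int_{\OM\cap B(z_n,22r_n)}\frac{\min(d,2r_n)^2}d\dd x\ls\sum_n\frac{r_n^4}{d(z_n)} .
\]
Indeed, if $44r_n\le d(z_n)$, then $d\approx d(z_n)$ on $B(z_n,22r_n)$. If not, then $r_n\approx d(z_n)$ and the integrand is at most $2r_n$.

Let $\Sigma$ be a finite partial sum of the last series. With the same set of indices, and with the cutoff $\chi$ of Section \ref{sect:4}, we put
\[
f(x):=c\sum_n\frac{r_n^2}{d(z_n)}\,\chi\Bigl(\frac{x-z_n}{4r_n}\Bigr).
\]
The terms have disjoint supports, so \eqref{dual} applies to $f$ for $c$ small. We have $\int f\dd\mu\ge c\Lambda\Sigma$ because the balls are heavy. We also have $\int f\rho\dd x+\Ec(f)\le C_5\Sigma$, where $c$ and $C_5$ do not depend on $\Lambda$. Choosing $\Lambda:=(C_5+1)/c$, we get $\Sigma\le\Phi$. This proves (4). \qed

\subsection{Proof of Lemma \ref{field}}

By \eqref{loglip} and \eqref{log}, we have $|u(x)-u(y)|\le C_6L(|x-y|+\de)$. The field $v$ with components
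\[
v_j(x):=\inf_{y\in\overline\OM}\bigl(u_j(y)+C_6L|x-y|\bigr)
\]
satisfies $|\na v|\ls L$ and $|v-u|\ls L\de$. As $u\cdot\na R=0$ on $\pd\OM$, it follows that $|v\cdot\na R|\ls L\de$ on $\{d\le\de\}$. We restore the tangency by setting
\[
U_0:=v-\Bigl(1-\frac d\de\Bigr)_+\frac{v\cdot\na R}{|\na R|^2}\,\na R .
\]
Then $|\na U_0|\ls L$ and $|U_0-u|\ls L\de$. Moreover $U_0\cdot\na R$ vanishes on $\pd\OM$, so $|U_0\cdot\na R|\ls LR$.

The function $\ell$ is positive, $\frac18$-Lipschitz and at most $d/8$. By \cite[Theorem 1.4.10]{hormander}, there is a smooth partition of unity $(\eta_n)$ on $\OM$, subordinate to balls $B(y_n,\ell(y_n))$ with bounded overlap, such that $|\na^j\eta_n|\ls\ell^{-j}$ for $j=1,2$. We define $U:=\sum_n\eta_nU_0(y_n)$. Then
\begin{align*}
U(x)-U_0(x)&=\sum_n\eta_n(x)\bigl(U_0(y_n)-U_0(x)\bigr),\\
\na^jU(x)&=\sum_n\na^j\eta_n(x)\otimes\bigl(U_0(y_n)-U_0(x)\bigr),\qquad j=1,2 .
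\end{align*}
On the support of $\eta_n$ we have $|U_0(y_n)-U_0(x)|\ls L\ell(x)$. Since $\ell\le R$, the four estimates follow. \qed

\section{Final remarks and comments}\label{sect:7}

\subsection{The sign condition}

As in \cite{lacave}, the sign is what makes the Liapounov function useful: here it ensures that $\int wR\dd\mu$ controls each captured vortex. It also excludes tight dipoles, which the norm $\|\cdot\|$ does not see. In fact, \eqref{rate} is false for intensities of both signs.

To check this, let $\OM$ be the unit disk, $b=0$ and $\om=0$. Place vortices of intensities $\pm1$ at $(0,\pm\varepsilon)$, so that $\|\om^N(0)\|\le2\varepsilon$. By symmetry, the positive vortex moves as a single vortex in the upper half-disk. It follows a level line $\{R_+=c_\varepsilon\}$ of the conformal radius $R_+$ of this half-disk, with $c_\varepsilon\approx\varepsilon$, at the speed $|\na R_+|/(4\pi c_\varepsilon)$. The conformal radius of a convex domain is concave \cite{KM}. So this level line is a closed convex curve on which $|\na R_+|\gtrsim1$. After a time $O(\varepsilon)$, the two vortices are close to $(0,\pm1)$, and $\|\om^N\|\ge1$.

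\subsection{The rate}

Each of the terms $D_1$, $D_2$, $D_3$ loses one factor $L$, and the iteration of Section \ref{sect:5} turns this loss into an exponentially decaying H\"older exponent. Theorem \ref{chaos} therefore gives convergence up to times $c\ln\ln N$, for a small constant $c$. We have made no attempt to optimize the factor $1/8$ in \eqref{rate}.

\subsection{Other domains}

Simple connectedness enters through the explicit formula \eqref{green}. The smoothness of $\pd\OM$ is used more seriously, in \eqref{loglip} and in the bound on $k(x,y)+k(y,x)$, which needs $\na R$ to be Lipschitz. Both fail at a reentrant corner. Our proof thus does not cover vorticity which reaches the boundary of the singular domains of \cite{lacave}.

\begin{thebibliography}{99}

\bibitem{ADL} D. Ars\'enio, E. Dormy and C. Lacave, The vortex method for two-dimensional ideal flows in exterior domains, \emph{SIAM J. Math. Anal.} 52 (2020).

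\bibitem{delort} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991).

\bibitem{donati} M. Donati, Two-dimensional point vortex dynamics in bounded domains: global existence for almost every initial data, \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{DGI} M. Donati, L. Godard-Cadillac and D. Iftimie, On the dynamics of point vortices with positive intensities collapsing with the boundary, \emph{Physica D} (2024).

\bibitem{FG} A. Figalli and N. Gigli, A new transportation distance between non-negative measures, with applications to gradients flows with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 94 (2010).

\bibitem{GHL} J. Goodman, T. Y. Hou and J. Lowengrub, Convergence of the point vortex method for the 2-D Euler equations, \emph{Comm. Pure Appl. Math.} 43 (1990).

\bibitem{hauray} M. Hauray, Wasserstein distances for vortices approximation of Euler-type equations, \emph{Math. Models Methods Appl. Sci.} 19 (2009).

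\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{ILLS} D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes and F. Sueur, Weak vorticity formulation of the incompressible 2D Euler equations in bounded domains, \emph{Comm. Partial Differential Equations} 45 (2020).

\bibitem{JW} P.-E. Jabin and Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, \emph{Invent. Math.} 214 (2018).

\bibitem{KM} S.-A. Kim and D. Minda, The hyperbolic and quasihyperbolic metrics in convex regions, \emph{J. Anal.} 1 (1993).

\bibitem{lacave} C. Lacave, Uniqueness for two-dimensional incompressible ideal flow on singular domains, \emph{SIAM J. Math. Anal.} 47 (2015).

\bibitem{lin} C. C. Lin, On the motion of vortices in two dimensions. I. Existence of the Kirchhoff--Routh function, \emph{Proc. Nat. Acad. Sci. U.S.A.} 27 (1941).

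\bibitem{LLX} M. C. Lopes Filho, H. J. Nussenzveig Lopes and Z. Xin, Existence of vortex sheets with reflection symmetry in two space dimensions, \emph{Arch. Ration. Mech. Anal.} 158 (2001).

\bibitem{marchioro} C. Marchioro, On the Euler equations with a singular external velocity field, \emph{Rend. Sem. Mat. Univ. Padova} 84 (1990).

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{pomm} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{rosen} M. Rosenzweig, Mean-field convergence of point vortices to the incompressible Euler equation with vorticity in $L^\infty$, \emph{Arch. Ration. Mech. Anal.} 243 (2022).

\bibitem{schochet} S. Schochet, The point-vortex method for periodic weak solutions of the 2-D Euler equations, \emph{Comm. Pure Appl. Math.} 49 (1996).

\bibitem{serfaty} S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), \emph{Duke Math. J.} 169 (2020).

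\bibitem{yudo} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\end{thebibliography}

\end{document}
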